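# Parent Hamiltonians of the Gaffnian and of all non-unitary Jack states have no spectral gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jack polynomials at $\alpha=-(k+1)/(r-1)$ have clustering properties that make them trial states for the fractional quantum Hall effect. For $k\ge2$ and $r\ge3$ they come from non-unitary conformal field theories, and Read argued that their Hamiltonians cannot be gapped. We prove that every pseudopotential Hamiltonian on the plane with these zero modes has $N$-particle spectral gap at most $N^{-1/10+o(1)}$. This includes the bosonic and fermionic Gaffnian. The proof shows that, if there is a gap, half the central charge is a limit of squared norms.

## 1. Introduction

### Setting

Fix integers $k\ge2$, $r\ge2$, $M\ge0$ with $\gcd(k+1,r-1)=1$, and put
$$\beta=-\frac{r-1}{k+1},\qquad \nu=\frac{k}{r+kM},\qquad c=\frac{r(k-1)(2k+1-kr)}{k+r}.$$
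Here $c$ is the central charge of the minimal model $W_k(k+1,k+r)$. It is positive for $r=2$ and negative for $r\ge3$.

A partition $\lambda=(\lambda_1,\dots,\lambda_N)$ is *admissible* if $\lambda_i-\lambda_{i+k}\ge r$ for all $i\le N-k$. Let $I_N$ be the span of the admissible Jack polynomials $P_\lambda(z_1,\dots,z_N)$ at $\alpha=1/\beta$. Write
$$\Delta=\prod_{i<j}(z_j-z_i),\qquad p_j=\sum_i z_i^j,\qquad l_j=\sum_i z_i^{j+1}\partial_i .$$

The lowest Landau level $\mathcal H_N$ consists of the entire functions on $\mathbb C^N$ that are square integrable for $\prod_i e^{-|z_i|^2}d^2z_i/\pi$. They are required to be symmetric if $M$ is even and antisymmetric if $M$ is odd. Angular momentum is total degree, and $p_1^*=l_{-1}$.

For a homogeneous translation-invariant polynomial $\psi\in\mathcal H_j$, $j\ge2$, let $\mathsf P_\psi$ be the orthogonal projection onto the closure of $\psi\,\mathbb C[z_1+\dots+z_j]$. The corresponding *pseudopotential* is the sum of $\mathsf P_\psi$ over all $j$-element sets of particles.

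A **parent Hamiltonian** $H=(H_N)$ is a finite positive combination of pseudopotentials, with coefficients independent of $N$, whose polynomial zero modes are exactly $\Delta^MI_N$. Parent Hamiltonians always exist (Proposition 3). For $(k,r)=(2,3)$ the zero modes are the Gaffnian states [SRCB]. Their usual Hamiltonian penalizes the three-body relative angular momenta $0,2$ for bosons ($M=0$, $\nu=2/3$) and $3,5$ for fermions ($M=1$, $\nu=2/5$).

If $k\mid N$, put
$$d=N/\nu-r-M,\qquad L_0=Nd/2 .$$
The zero mode of least degree is unique up to a scalar and has degree $L_0$. We call it $\Psi$ and normalize $\|\Psi\|=1$.

### Results

**Theorem 1.** *Let $r\ge3$, let $H$ be any parent Hamiltonian, and let $0<\delta<1/10$. For every sufficiently large multiple $N$ of $k$, the operator $H_N$ has an eigenvalue in $(0,N^{-\delta})$ at angular momentum $L_0+2$. For all sufficiently large $N$,*
$$\inf\big(\operatorname{spec}H_N\setminus\{0\}\big)\le N^{-\delta}.$$

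We deduce this from a result that also covers $r=2$. Define a zero mode of degree $L_0+2$ by
$$U=\Big(l_2-\big(d-\tfrac{r+M}{2}\big)p_2-\tfrac1{2\nu}\,p_1^2\Big)\Psi. \tag{1.1}$$
In field-theoretic terms, $U$ is the edge state created by the neutral stress tensor.

**Theorem 2.** *Let $r\ge2$, let $H$ be a parent Hamiltonian, and let $0<\delta<1/10$. Suppose that, along an infinite sequence of multiples $N$ of $k$, the operator $H_N$ has no eigenvalue in $(0,N^{-\delta})$ at angular momentum $L_0+2$. Then along this sequence*
$$\|U\|^2/d^2\longrightarrow c/2 .$$

### Previous work

Feigin, Jimbo, Miwa and Mukhin [FJMM] introduced $I_N$, and Bernevig and Haldane [BH] proposed its elements as quantum Hall states. Clustering properties were proved in [BF] and [BGS], and for prescribed symmetry by Desrosiers and Gatica [DG]. For the relation with $W_k$ models see [ESa].

The main physical question about these states is whether they describe gapped phases. Read [R1, R2] argued from effective field theory that the non-unitary ones do not. For the Gaffnian this is supported by exact diagonalization [JML] and by matrix product computations [ERB]; see [TW] for a recent discussion. To my knowledge, the closing of the gap had not been proved for any of these models.

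In the opposite direction, a uniform gap above the whole space of zero modes was recently proved for the Laughlin state at $\nu=1/3$ [OAI, SK]. It takes the form $H^2\ge\gamma H$ for all particle numbers. Theorem 1 shows that this inequality fails for every non-unitary Jack state. It also fails uniformly on large spheres, because at fixed particle number and degree the spherical Hamiltonian converges to the planar one as the flux grows.

Theorem 2 is the stress-tensor case of a principle that Dubail, Read and Rezayi [DRR] derived from a screening hypothesis: edge-state inner products converge to those of the conformal field theory. Here it is derived from a spectral hypothesis alone.

Theorem 1 does not say whether the low-energy states lie in the bulk or at the edge of the droplet. In particular, it does not decide whether the gap closes on the sphere at exactly the ground-state flux. The exponent $1/10$ is not claimed to be optimal.

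### Plan

Section 2 proves an exact Ward identity, containing $c$, for the state with $k$ particles removed at the origin. Sections 3 and 4 show that a gap confines the transition density between $\Psi$ and $U$ to a thin annulus. Section 5 uses the Ward identity to compute two moments of this density. Section 6 shows that these moments determine $\|U\|^2$. No conformal field theory is used in the proofs.

## 2. Algebraic identities

Let $s_{ij}$ be the transpositions and $D_i=\partial_i+\beta\sum_{j\ne i}(z_i-z_j)^{-1}(1-s_{ij})$ the commuting Dunkl operators. We use three known results.

* **(A)** [FJMM, Theorem 3.1 and Proposition 4.1]. Admissible Jack polynomials are regular at $\alpha=1/\beta$ and vanish when $k+1$ variables coincide. The space $I_N$ is stable under all operators $\sum_i z_i^aD_i^{a'}$ with $a,a'\ge0$.
* **(B)** [ESt], [BGS, §§2–3]. The ring $\mathcal R=\mathbb C[z_i-z_j:i,j\le k+1]$ has a graded $S_{k+1}$-stable ideal $\mathfrak a$ of finite codimension with the following property. For $N>k$, the ideal $\mathcal J_N=\bigcap_{\sigma\in S_N}\sigma(\mathfrak a\,\mathbb C[z])$ contains $I_N$ and is a simple module for the rational Cherednik algebra generated by the $z_i$, the $D_i$ and $S_N$.
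* **(C)** [DJO]. In $k$ variables, a nonconstant homogeneous polynomial can be killed by all Dunkl operators only if the parameter is rational with denominator at most $k$. Our $\beta$ has denominator $k+1$.

**Proposition 3.** *Parent Hamiltonians exist.*

*Proof.* By (B), $\mathcal J_N^{S_N}$ is a simple module over the spherical subalgebra. That subalgebra is generated by the operators in (A), because polarized power sums generate the diagonal invariants of $S_N$. Hence $I_N=\mathcal J_N^{S_N}$.

The pseudopotentials with $\psi=(z_1-z_2)^j$, where $j<M$ and $j\equiv M \pmod 2$, impose divisibility by $\Delta^M$. Add those for which $\psi$ runs through a homogeneous basis of the finite-dimensional orthogonal complement of $\Delta^M\mathfrak a^{S_{k+1}}$ in $\Delta^M\mathcal R^{S_{k+1}}$. The polynomial zero modes of the sum are $\Delta^M\mathcal J_N^{S_N}$. ∎

### The states $\Psi$ and $U$

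From now on $k\mid N$. Put $d_0=r(N/k-1)$. Every admissible partition contains $(d_0^k,\dots,(2r)^k,r^k,0^k)$; let $F_N$ be the Jack polynomial of this partition. Exactly one admissible partition has one more box. So the two lowest graded pieces of $I_N$ are $\mathbb CF_N$ and $\mathbb Cp_1F_N$. By (A),
$$\sum_iD_i^jF_N=0\quad(j\ge1),\qquad l_1F_N=d_0\,p_1F_N. \tag{2.1}$$
The constant in the second equation is found by applying $l_{-1}$. Define
$$u_N=\Big(l_2-\big(d_0-\tfrac r2\big)p_2-\tfrac r{2k}p_1^2\Big)F_N\in I_N,$$
with $F_0=1$ and $u_0=0$. By (2.1) and (A), there are scalars $\mu_N$ with
$$l_{-1}u_N=0,\qquad \sum_iD_i^2u_N=\mu_NF_N. \tag{2.2}$$

Setting $k$ variables equal to $t$ gives
$$F_N(t,\dots,t,z)=\prod_i(z_i-t)^rF_{N-k}(z),\qquad u_N(t,\dots,t,z)=\prod_i(z_i-t)^ru_{N-k}(z). \tag{2.3}$$
As in [BF, DG], the first formula holds at $t=0$ by stability of Jack polynomials, and then for all $t$ by translation invariance. For the second, note that $l_2$ restricts to $t^3\partial_t+\sum z_i^3\partial_i$. This multiplies $\prod(z_i-t)^r$ by $r\sum_i(z_i^2+z_it+t^2)$. The terms containing $t$ cancel against those coming from $p_2$ and $p_1^2$, and $d_0$ is replaced by $d_0-r$.

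Since $l_2\Delta=\big((N-\frac32)p_2+\frac12p_1^2\big)\Delta$, the pair $(\Psi,U)$ is a scalar multiple of $(\Delta^MF_N,\Delta^Mu_N)$. In particular $p_1^*\Psi=p_1^*U=0$, and both states have degree at most $d+2$ in each variable.

### Removing $k$ particles

Write the variables as $(y,z)\in\mathbb C^k\times\mathbb C^{N-k}$. A *$k$-annihilator* is a map $\mathcal H_N\to\mathcal H_{N-k}$ of the form
$$\Phi\mapsto\sqrt{N!/(N-k)!}\ \sum_{\mathbf m} e_{\mathbf m}\,\partial_y^{\mathbf m}\Phi(0,z),$$
where the sum is finite and the coefficients $e_{\mathbf m}$ do not depend on $N$.

For $\Phi$ divisible by $\Delta^M$, each Taylor coefficient of $\Phi/\Delta(y)^M$ at $y=0$, multiplied by the square root above, is given by a $k$-annihilator. Let $B_0$ be one that gives the constant term and uses only $|\mathbf m|=Mk(k-1)/2$. Put
$$Z=\prod_iz_i,\qquad W=Z^{kM}\Delta(z)^M.$$
Then $(B_0\Psi,B_0U)$ is a scalar multiple of $(WF_N(0,z),Wu_N(0,z))$. By (2.3), both entries are divisible by $Z^2$.

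**Lemma 4 (Ward identities).** *There are $k$-annihilators $B_1,B_2$ and a constant $\kappa$, independent of $N$, such that*
$$p_{-1}B_0U=B_1U,\qquad (l_{-2}+\kappa p_{-2})B_0U=\tfrac c2B_0\Psi+B_2U .$$

*Proof.* In this proof $p_j$ and $l_j$ act on $z$ only. Put $t=\frac1k\sum y_j$, $s=\sum(y_j-t)^2$ and $G=u_N(0,z)=Z^ru_{N-k}$. The symmetric polynomials in $y$ of degree at most 2 are spanned by $1,t,t^2,s$. So (2.3) gives, for some polynomial $G_2(z)$,
$$u_N(y,z)=G\prod_i(1-t/z_i)^r+s\,G_2+O(|y|^3). \tag{2.4}$$

On symmetric polynomials, $\sum D_i^2=\sum\partial_i^2+2\beta\sum_{i<j}(z_i-z_j)^{-1}(\partial_i-\partial_j)$. Evaluate the second equation of (2.2) at $y=0$. The terms involving only $y$, both $y$ and $z$, and only $z$ are respectively
$$\tfrac rk(rp_{-1}^2-p_{-2})G+2(k-1)(1+\beta k)G_2,$$
$$2\beta(k\,l_{-2}+rp_{-1}^2)G,$$
$$\mu_{N-k}Z^rF_{N-k}+\big(2r\,l_{-2}-r(r+1)p_{-2}-\beta r(p_{-1}^2-p_{-2})\big)G .$$
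Divide the sum by $2(r+\beta k)=2(k+r)/(k+1)$. This gives
$$(l_{-2}+\kappa_1p_{-2}+\kappa_2p_{-1}^2)G+\tfrac cr\,G_2=c_N\,F_N(0,z), \tag{2.5}$$
where $\kappa_1,\kappa_2$ do not depend on $N$ and $c_N$ is a scalar.

For $N=k$ we have $u_k=rs/2$, so $c_k=c/2$. For $N\ge2k$, set $k$ of the $z_i$ equal to $\zeta$ in (2.5) and take the coefficient of the top power $\zeta^{r(N-k)}$. The parts of $l_{-2},p_{-1},p_{-2}$ that involve $\zeta$ lower its degree. By (2.3) we therefore obtain (2.5) for $N-k$, so $c_N=c_{N-k}$. Hence $c_N=c/2$ for all $N$.

Finally put $q=r+kM$. By (2.4),
$$\frac{\Delta(y,z)^Mu_N}{\Delta(y)^M}=WG\prod_i(1-t/z_i)^q+s\,W\big(G_2-\tfrac M2p_{-2}G\big)+O(|y|^3).$$
Thus each of $p_{-1}WG$, $(qp_{-1}^2-p_{-2})WG$ and $WG_2-\frac M2p_{-2}WG$ is a fixed linear combination of Taylor coefficients of the left side. The first of these gives $B_1$. Now multiply (2.5) by $W$ and use
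$$Wl_{-2}W^{-1}=l_{-2}-kMp_{-2}+\tfrac M2(p_{-1}^2-p_{-2}).$$
Eliminating $p_{-1}^2WG$ and $WG_2$ by means of the other two expressions gives the second identity. ∎

Throughout, $C$ denotes constants independent of $N$. We will need to divide by $\|B_0\Psi\|$, and the next lemma makes this possible.

**Lemma 5.** *For each $k$-annihilator $B$ we have $\|B\Psi\|\le N^C\|B_0\Psi\|$.*

*Proof.* Call a polynomial $G(z)$ *controlled* if $\|WG\|\le N^C\|WF_N(0,\cdot)\|$. All polynomials below have degree $O(N^2)$. Multiplication by $z_i$ or $z_i-z_j$ does not decrease the norm, so exact division by them preserves control. So does $\partial_i$, since $W\partial_iG=\partial_i(WG)-(\partial_iW/W)WG$. So does summing $O(N^C)$ terms. Write $F=F_N$.

*Step 1: $(D^{\mathbf m}F)(0,z)$ is controlled for bounded $|\mathbf m|$.* We use induction on $|\mathbf m|$. Permutations of the variables permute the polynomials $D^{\mathbf m}F$ of a given order. If $D^{\mathbf m}$ contains the Dunkl operator of a $z$-variable, the claim therefore follows from the formula for that operator and the induction hypothesis.

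Otherwise $D^{\mathbf m}$ involves only $y$-variables, and averaging it over $S_k$ does not change the value at $y=0$. The average is a polynomial without constant term in the sums $\sum_jD_{y_j}^a$. By (2.1), $\sum_jD_{y_j}^aF=-\sum_iD_{z_i}^aF$. This reduces the claim to the previous case.

*Step 2: every Taylor coefficient in $y$ of $G=D^{\mathbf m}F$ of bounded order is controlled.* Assume this up to order $a$, for every bounded $|\mathbf m|$. Let $D_j'$ be the Dunkl operators in the $k$ variables $y$ alone. Then
$$D'_jG=D_{y_j}G-\beta\sum_i\frac{G-s_{y_jz_i}G}{y_j-z_i}.$$
If $P=(y_j-z_i)T$, the Taylor coefficients satisfy $z_iT_{\mathbf n}=T_{\mathbf n-\mathbf e_j}-P_{\mathbf n}$. Hence the coefficients of order $a$ of all the $D_j'G$ are controlled. By (C), the map $(D'_1,\dots,D'_k)$ is injective on homogeneous polynomials of degree $a+1$, so it has a left inverse independent of $N$. This gives order $a+1$.

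Finally, $\Delta(y,z)^M=\Delta(y)^M\Delta(z)^M\prod_{i,j}(z_i-y_j)^M$. A Taylor coefficient of bounded order of the last product is a signed sum of $O(N^C)$ monomials dividing $Z^{kM}$. The lemma now follows from Step 2 with $\mathbf m=0$. ∎

## 3. Locality

This section does not use a gap. Fix $\delta<\delta'<1/10$ and put
$$\gamma=N^{-\delta},\qquad \xi=N^{\delta'}.$$
A quantity is *negligible* if it is $O(N^{-A})$ for every $A$, uniformly in the points and unit vectors involved. We write $\approx$ for equality up to a negligible error. Inner products are antilinear in the first argument, and $dw$ is Lebesgue measure on $\mathbb C$ divided by $\pi$.

Let $a_m(w)$ be the annihilation operator of the orbital
$$\varphi_{m,w}(z)=(z-w)^me^{\bar wz-|w|^2/2}/\sqrt{m!}.$$
Put $a(w)=a_0(w)$ and $\rho(w)=a(w)^*a(w)$. Thus $a(w)\Phi=\sqrt N e^{-|w|^2/2}\Phi(w,\cdot)$.

A *local monomial* is a particle-number-conserving product of boundedly many operators $a_m(w)$ and $a_m(w)^*$, with $m$ bounded. Its *sites* are the points $w$ that occur in it. A $k$-annihilator is a fixed polynomial in the $a_m(0)$.

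Let $b\ge k+1$ bound the number of particles in each term of $H$. If $M$ is even, we add to $H$ the $b$-body pseudopotential with $\psi=1$. By (A) this does not change the zero modes. It cannot lower the least nonzero eigenvalue in any degree, so the hypothesis of Theorem 2 is preserved. It ensures that
$$a(w)^{*b}a(w)^b\le CH. \tag{3.1}$$

Expanding the centre of mass in coherent states gives $H=\int h(w)\,dw$. Here $h(w)$ is a fixed normal-ordered, number-conserving polynomial of degree at most $2b$ in $a_m(w)$ and $a_m(w)^*$, $m\le m_0$. Moreover $\|H_N\|\le CN^b$, and $H$ commutes with $l_0$, $p_1$ and $p_1^*$.

**Lemma 6.** *For local monomials $X,Y$, a unit zero mode $\Phi$ and $t\in\mathbb R$, we have $\|Xe^{-itH}Y\Phi\|\le C$.*

*Proof.* For fermions $X$ and $Y$ have norm at most 1. For bosons put $K_j(\phi)=\sup_w\langle\phi,(1+\rho(w))^j\phi\rangle$. We first show that
$$|\langle\phi,X\phi\rangle|\le CK_j(\phi)\quad\text{if $X$ has at most $2j$ factors.} \tag{3.2}$$

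In the Gaussian model of bosonic Fock space, the creation operator $a^*(f)$ is multiplication by a random variable that is linear in $f$. So $f\mapsto\|a^*(f)^j\phi\|^{1/j}$ is a seminorm, and Hölder's inequality gives
$$\|a^*(f_1)\cdots a^*(f_j)\phi\|\le\prod_i\|a^*(f_i)^j\phi\|^{1/j}.$$
Each $\varphi_{m,w'}$ equals $\int\langle\varphi_{0,w},\varphi_{m,w'}\rangle\varphi_{0,w}\,dw$, with coefficient of bounded $L^1$ norm. For such $f_i$ the product is therefore at most $C\sup_w\|a(w)^{*j}\phi\|\le CK_j(\phi)^{1/2}$. Anti-normal ordering of $X$ and Cauchy–Schwarz now give (3.2).

Overlaps of orbitals decay like Gaussians. So the commutator of $H$ with a product of $j$ factors is an integral, of bounded total weight, of products of at most $j+2b-2$ factors. For $a=a(w)$, (3.1) and (3.2) give
$$\|a^{j+b}\phi\|^2\le C\big(\langle a^j\phi,a^jH\phi\rangle+\langle\phi,a^{*j}[H,a^j]\phi\rangle\big)\le C\big(K_{j+b-1}(\phi)+K_{j+b-1}(H\phi)\big).$$
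The same bound then holds for $K_{j+b}(\phi)$. Since $K_b(\phi)\le C\langle\phi,(1+H)\phi\rangle$ by (3.1), induction gives $K_j(\phi)\le C_j\|(1+H)^j\phi\|^2$.

Applying (3.2) to $X^*X$, we get $\|X\phi\|\le C\|(1+H)^j\phi\|$ for some fixed $j$. In particular, local monomials are uniformly bounded on zero modes. Since $H^jY\Phi=\operatorname{ad}_H^j(Y)\Phi$, it follows that $\|(1+H)^jY\Phi\|\le C$. Now take $\phi=e^{-itH}Y\Phi$. ∎

Fix a smooth real function $\chi$ that equals 1 on $(-\infty,0]$ and 0 on $[1,\infty)$. Put $Q=\chi(H/\gamma)$. The next lemma adapts the clustering argument of Hastings–Koma [HK] and Nachtergaele–Sims [NS].

**Lemma 7.** *Let $X,Y$ be local monomials whose sets of sites are at distance at least $\xi$. For unit zero modes $\Phi,\Phi'$,*
$$\langle\Phi,XY\Phi'\rangle\approx\langle\Phi,XQY\Phi'\rangle\approx\langle\Phi,YQX\Phi'\rangle .$$

*Proof.* Since $\|[X,Y]\|\approx0$, it suffices to prove the first relation. Choose $\eta>0$ with $(b+4)\eta<\delta'-\delta$. Put $\ell=N^\eta$ and $T=N^{\delta+\eta}$. Let $S$ be the set of sites of $X$.

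*A strictly local approximation.* Embed the one-particle space in $L^2(\mathbb C)$ by $f\mapsto fe^{-|z|^2/2}$. Our operators extend, by the same formulas, to the $N$-particle space over $L^2(\mathbb C)$. To *cut at radius $R'$* means to replace each orbital $\varphi_{m,w}$ by its normalized restriction to $|z-w|\le R'$. For fixed $w$ these restrictions remain orthonormal. Cutting changes a local monomial by at most $N^Ce^{-R'^2/4}$ in norm. Number-conserving operators with disjoint supports commute.

Let $X',Y'$ be $X,Y$ cut at radius $\ell$. Define $H'=\int h'(w)\,dw$ as follows.

* If $\operatorname{dist}(w,S)>\xi/2$, let $h'(w)$ be $h(w)$ cut at radius $\operatorname{dist}(w,S)/2$.
* Otherwise cut both $h(w)$ and $\mathcal N(w)=\sum_{m\le m_0}a_m(w)^*a_m(w)$ at radius $\ell$. The cut operators commute. Let $h'(w)$ be the cut $h(w)$ times the spectral projection on which the cut $\mathcal N(w)$ is at most $\ell$. Then $\|h'(w)\|\le C\ell^b$.

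The total error from cutting is negligible in norm. By Lemma 6, all moments of $\mathcal N(w)$ are bounded in the states $e^{-itH}Y\Phi'$, $e^{-itH}Y^*\Phi$, $\Phi$ and $\Phi'$. By Markov's inequality, $H-H'$ is negligible on these states. By Duhamel's formula, $H$ and $H'$ evolve these states in the same way for $|t|\le T$, up to negligible errors. Writing $O(t)=e^{itH'}Oe^{-itH'}$, we obtain for $|t|\le T$
$$g(t):=\langle\Phi,Xe^{-itH}Y\Phi'\rangle-\langle\Phi,Ye^{itH}X\Phi'\rangle\approx\langle\Phi,[X'(t),Y']\Phi'\rangle .$$

*The Lieb–Robinson iteration.* For a number-conserving operator $O$ of bounded support and $t\ge0$, the Jacobi identity gives the usual inequality
$$\|[O(t),Y']\|\le\|[O,Y']\|+2\|O\|\int_0^t\!\!\int\|[h'(w)(s),Y']\|\,dw\,ds .$$
The inner integral is over those $w$ for which the support of $h'(w)$ meets that of $O$. Negative times are treated in the same way.

Start with $O=X'$ and iterate $j=\lfloor\xi/(10\ell)\rfloor$ times. All supports encountered lie within distance $(2j+1)\ell<\xi/4$ of $S$. So only terms of the second kind occur, and they commute with $Y'$. Each integral over $w$ covers a set of measure $O(\ell^2)$. Hence for $|t|\le T$,
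$$\|[X'(t),Y']\|\le N^C\,\frac{(C\ell^{b+2}T)^j}{j!}.$$
This is negligible by the choice of $\eta$. So $g(t)\approx0$ for $|t|\le T$. Also $|g(t)|\le C$ for all $t$.

*Filtering.* Put $\Lambda=\|H_N\|+1$ and
$$f(E)=\chi(E-\Lambda)-\chi(E/\gamma)=\int\hat f(t)e^{-itE}dt.$$
Then $f(H)=1-Q$ and $f(-H)=0$. Moreover $|\hat f(t)|\le C\Lambda$, and $|\hat f(t)|\le C_p(\gamma|t|)^{-p}$ for every $p\ge1$. Since $\gamma T=N^\eta$,
$$\langle\Phi,X(1-Q)Y\Phi'\rangle=\int\hat f(t)g(t)\,dt\approx0.\qquad∎$$

## 4. A gap confines the lowest zero modes to the edge

From here through the proof of Theorem 2, $N$ runs through a sequence as in that theorem.

Let $E_j$ project onto degree $L_0+j$. Let $V_j$ be the space of zero modes of that degree, and $\Pi_j$ the projection onto $V_j$. Then
$$V_j=0\ \ (j<0),\qquad V_0=\mathbb C\Psi,\qquad V_1=\mathbb C\Psi_1,$$
where $\Psi_1=p_1\Psi/\sqrt N$ is a unit vector. Since $p_1$ is injective and commutes with $H$, the gap hypothesis passes to all lower degrees. Thus $QE_j=\Pi_j$ for $j\le2$.

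Call $X$ and $Y$ *radially separated* if $\big||w|-|w'|\big|\ge\xi$ for every site $w$ of $X$ and every site $w'$ of $Y$. In that case Lemma 7 applies to every rotation of $Y$. Taking a Fourier coefficient in the angle gives
$$\langle\Phi,XE_lY\Phi'\rangle\approx\langle\Phi,X\Pi_lY\Phi'\rangle\approx\langle\Phi,Y\Pi_{i+j-l}X\Phi'\rangle \tag{4.1}$$
for unit vectors $\Phi\in V_i$ and $\Phi'\in V_j$, provided $l\le2$ and $i+j-l\le2$.

We record three elementary facts. First, differentiating the formula for $a(w)$ gives
$$[p_1^*,\rho(w)]=-\partial_w\rho(w). \tag{4.2}$$

Second, if $\Phi$ has degree at most $d+2$ in each variable, a Poisson tail bound gives
$$\|a(w)\Phi\|^2\le4Ne^{-|w|^2/10}\|\Phi\|^2\qquad(|w|^2\ge2d).$$
So the region $|w|^2\ge2d$ contributes negligibly to all integrals below.

Third, if $g$ is a Laurent monomial and each $g(z_i)\Phi$ is a polynomial, then weakly
$$\int\bar w^jg(w)\rho(w)\Phi\,dw=\sum_i\partial_i^j\big(g(z_i)\Phi\big). \tag{4.3}$$
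With $d'=d+3-(r+M)/2$, definition (1.1) therefore reads
$$U=\int w^2(|w|^2-d')\rho(w)\Psi\,dw-\tfrac1{2\nu}p_1^2\Psi. \tag{4.4}$$
In particular $\|U\|\le N^C$.

We use the radial variable $x=|w|^2$, and let $n(x)=\langle\Psi,\rho(w)\Psi\rangle$ be the density. By Lemma 6, $0\le n\le C$. By (4.3) and (4.2),
$$\int_0^\infty n\,dx=N,\qquad\int_0^\infty xn\,dx=\frac{Nd}2+N,\qquad\sqrt N\langle\Psi_1,\rho(w)\Psi\rangle=-\bar w\,n'(x). \tag{4.5}$$

**Proposition 8.** *There is a radius $R$ with $R^2=d+O(\sqrt N\xi)$ such that the following hold for the annulus $\mathcal A=\{w:\,||w|-R|<\xi\}$.*

* (a) *$n\approx n(0)$ on the inner side of $\mathcal A$, $n\approx0$ on the outer side, and $n(0)\to\nu$.*
* (b) *$\langle\Psi_1,X\Phi\rangle\approx0$ if $\Phi$ is a unit vector in $V_0$ or $V_2$ and $X$ has no site in $\mathcal A$.*
* (c) *$\langle\Psi,\rho(w)\Phi\rangle\approx0$ if $\Phi$ is a unit vector in $V_2$ and $w\notin\mathcal A$.*
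* (d) *$\langle\Psi,XU\rangle\approx0$ if all sites of $X$ lie in $|w|\le R/2$.*

*Proof.* We have $-\int xn'\,dx=N$, and the range $x\ge2d$ is negligible. So by (4.5) there is $R\le\sqrt{2d}$ with
$$|\langle\Psi_1,\rho(R)\Psi\rangle|\ge1/(CN). \tag{4.6}$$
We use this $R$, and determine its size in the proof of (a).

(b) The operators $X$ and $\rho(R)$ are radially separated. Since $\Pi_{-1}=0$, formula (4.1) with $(i,j,l)=(0,0,1)$ gives
$$\langle\Psi,\rho(R)\Psi_1\rangle\langle\Psi_1,X\Psi\rangle\approx0 .$$
By (4.6), this proves (b) for $V_0$. For $\Phi\in V_2$, take $(i,j,l)=(0,2,1)$:
$$\langle\Psi,\rho(R)\Psi_1\rangle\langle\Psi_1,X\Phi\rangle\approx\langle\Psi,X\Psi_1\rangle\langle\Psi_1,\rho(R)\Phi\rangle .$$
The right side is negligible by the first case applied to $X^*$. Use (4.6) again.

(a) By (b) and (4.5), $\sqrt x\,n'(x)\approx0$ off $\mathcal A$. So $n\approx n(0)$ on the inner side and $n\approx0$ on the outer side. It follows that $N\le C(R+\xi)^2$, so $R\asymp\sqrt N$. The two integrals in (4.5) become
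$$N=n(0)R^2+O(R\xi),\qquad Nd=n(0)R^4+O(R^3\xi).$$
Hence $R^2=d+O(R\xi)$ and $n(0)\to\nu$.

(c) On the outer side, Cauchy–Schwarz and Lemma 6 bound the matrix element by $Cn(x)^{1/2}\approx0$. For the inner side, write $\langle\Psi,\rho(w)\Phi\rangle=e^{2i\arg w}\tau_\Phi(x)$. By (4.2),
$$-\frac{(x\tau_\Phi)'}{\bar w}=\sqrt N\langle\Psi_1,\rho(w)\Phi\rangle-\langle\Psi,\rho(w)p_1^*\Phi\rangle. \tag{4.7}$$
The vector $p_1^*\Phi$ is a multiple of $\Psi_1$ of norm at most $N^C$. So the right side is negligible by (b). Integrating from $x=0$ gives $\tau_\Phi\approx0$.

(d) Insert (4.4), using $U=\Pi_2U$. Consider $\langle\Psi,X\Pi_2\rho(w)\Psi\rangle$. For $|w|\le R-\xi$ it is negligible by (c). For $|w|>R-\xi$ it is negligible by (4.1) with $(i,j,l)=(0,0,2)$, since $\Pi_{-2}=0$. The remaining term is a multiple of
$$\langle\Psi,Xp_1^2\Psi\rangle=\sqrt N\langle\Psi,[X,p_1]\Psi_1\rangle .$$
The commutator $[X,p_1]$ is a combination of local monomials with the same sites and with coefficients $O(R)$. So this term is negligible by (b). ∎

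## 5. Two moments of the transition density

Put
$$\tau(x)=\langle\Psi,\rho(\sqrt x)U\rangle,\qquad J=[(R-\xi)^2,(R+\xi)^2].$$
By Proposition 8(c), $\tau\approx0$ outside $J$ and at its endpoints.

**Proposition 9.** $\displaystyle\int_J\frac{\tau(x)}x\,dx\approx0$ *and* $\displaystyle\int_J\tau(x)\,dx\approx\frac c2$.

*Proof. Step 1: $\|B_0\Psi\|$ and $\|B_0\Psi_1\|$ are at least $N^{-C}$.*

With $n_m=\|a_m(0)\Psi\|^2$ we have $n(x)=e^{-x}\sum_mn_mx^m/m!$. Put $x_0=(k+2)/\nu$. By Proposition 8(a), $\int_0^{x_0}n\,dx\ge k+1$ for large $N$. The terms with $m>m_1$ contribute at most $2^{-m_1}\int_0^{x_0}e^xn(2x)\,dx$ to this integral. That is at most 1 for a suitable fixed $m_1$.

Hence $\mathcal N=\sum_{m\le m_1}a_m(0)^*a_m(0)$ has expectation at least $k$ in $\Psi$. Since $\mathcal N(\mathcal N-1)\cdots(\mathcal N-k+1)\ge\mathcal N-k+1$, we get
$$\sum_{j_1,\dots,j_k\le m_1}\|a_{j_1}(0)\cdots a_{j_k}(0)\Psi\|^2\ge1 .$$
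Lemma 5 now gives the bound for $B_0\Psi$. The bound for $B_0\Psi_1=p_1B_0\Psi/\sqrt N$ follows.

*Step 2: for $\Phi\in\{\Psi,\Psi_1\}$ and all $w$,*
$$\langle B_0\Phi,\rho(w)B_0U\rangle\approx\|B_0\Phi\|^2\,\langle\Phi,\rho(w)U\rangle. \tag{5.1}$$

For $|w|\le R/2$ both sides are negligible, by Proposition 8(b)–(d). For $|w|>R/2$, the operators $B_0^*B_0$ and $\rho(w)$ are radially separated. Let $i\in\{0,1\}$ be such that $\Phi$ spans $V_i$. Since $B_0^*B_0$ preserves degree, (4.1) gives
$$\langle\Phi,B_0^*\rho(w)B_0U\rangle\approx\langle\Phi,B_0^*B_0E_i\rho(w)U\rangle\approx\langle\Phi,B_0^*B_0\Pi_i\rho(w)U\rangle .$$
This is (5.1).

*Step 3.* Pair the first identity of Lemma 4 with $B_0\Psi_1$ and the second with $B_0\Psi$. The terms $\langle\Psi_1,B_0^*B_1U\rangle$ and $\langle\Psi,B_0^*B_2U\rangle$ are negligible by Proposition 8(b) and (d).

By (4.3), the left sides are integrals of the left side of (5.1) against $w^{-1}$ and $w^{-2}(|w|^2+1+\kappa)$ respectively. The singularity at the origin is harmless. Indeed, for $|w|\le1$ the left side of (5.1) is negligible, and it is also $O(N^C|w|^2)$ because $Z^2$ divides $B_0U$. So only $\mathcal A$ contributes. Dividing by $\|B_0\Phi\|^2$, which Step 1 allows, we obtain
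$$\int_{\mathcal A}w^{-1}\langle\Psi_1,\rho(w)U\rangle\,dw\approx0,\qquad\int_J\Big(1+\frac{1+\kappa}x\Big)\tau\,dx\approx\frac c2 .$$
Since $p_1^*U=0$, equation (4.7) turns the first relation into $\int_Jx^{-1}(x\tau)'dx\approx0$. Integration by parts gives $\int_J\tau/x\,dx\approx0$. The second relation then gives $\int_J\tau\,dx\approx c/2$. ∎

## 6. The central charge is a norm

Put $\sigma(x)=-\sqrt x\,n'(x)$. The next lemma says that $\tau$ is nearly proportional to $\sigma$. The idea is the one behind the Lüscher–Mack theorem: locality makes a commutator essentially polynomial in the mode number, and the absence of modes of negative degree makes it a norm.

**Lemma 10.** *If $g\in L^1(J)$ is real and $\int_Jg\sigma\,dx=0$, then*
$$\Big|\int_Jg\tau\,dx\Big|\le C(\xi/R)^2\,\|g\|_{L^1}\,\|U\| .$$

*Proof.* Let $v_j(x)=\Pi_j\rho(\sqrt x)\Psi$. Then $v_j=0$ for $j<0$, and by (4.5),
$$v_0=n\Psi,\qquad v_1=N^{-1/2}\sigma\Psi_1,\qquad\tau(x)=\langle v_2(x),U\rangle.$$
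Fix $x,x'\in J$. With $w=\sqrt x$ and $w'=e^{i\theta}\sqrt{x'}$, define
$$\Gamma(\theta)=\langle\Psi,\rho(w)Q\rho(w')\Psi\rangle-\langle\Psi,\rho(w')Q\rho(w)\Psi\rangle,\qquad\Gamma_j=\frac1{2\pi}\int_{-\pi}^{\pi}e^{ij\theta}\Gamma(\theta)\,d\theta .$$
We have $\rho(e^{i\theta}w)=e^{-i\theta l_0}\rho(w)e^{i\theta l_0}$, and $QE_j=\Pi_j$ for $j\le2$. Therefore
$$\Gamma_j=\langle v_j(x),v_j(x')\rangle-\langle v_{-j}(x'),v_{-j}(x)\rangle\qquad(|j|\le2).$$
Explicitly,
$$\Gamma_0=0,\qquad\Gamma_1=-\Gamma_{-1}=\sigma(x)\sigma(x')/N,\qquad\Gamma_2=\langle v_2(x),v_2(x')\rangle .$$

By Lemma 6, $|\Gamma|\le C$. By Lemma 7, $\Gamma(\theta)\approx0$ unless $|\theta|\le C\xi/R$. So the third difference of the Fourier coefficients is small:
$$\Gamma_2-3\Gamma_1+3\Gamma_0-\Gamma_{-1}=\frac1{2\pi}\int e^{-i\theta}(e^{i\theta}-1)^3\,\Gamma(\theta)\,d\theta=O(\xi^4/R^4).$$
This says that
$$\langle v_2(x),v_2(x')\rangle=\frac2N\sigma(x)\sigma(x')+O(\xi^4/R^4).$$
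Integrating against $g(x)g(x')$ gives $\|\int_Jgv_2\,dx\|\le C(\xi/R)^2\|g\|_{L^1}$. Pair this vector with $U$. ∎

### Proof of Theorem 2

Pair (4.4) with $U$. Since $p_1^*U=0$,
$$\|U\|^2\approx\int_Jx(x-d')\,\tau(x)\,dx .$$
For any $\lambda$ we have the identity
$$x(x-d')=d'^2+\frac{\lambda-d'^3}{x}+\Big(g_0(x)-\frac\lambda x\Big),\qquad g_0(x)=(x-d')^2\Big(1+\frac{d'}x\Big). \tag{6.1}$$

The interval $J$ has length $4R\xi$, and $x-d'=O(R\xi)$ on $J$. So $g_0=O(R^2\xi^2)$ and $g_0'=O(R\xi)$ on $J$. Integrating by parts, and using $0\le n\le C$ and Proposition 8(a), we find
$$\int_Jg_0\sigma\,dx=O(R^3\xi^2),\qquad\int_J\frac\sigma x\,dx=\frac{\nu+o(1)}R .$$
We can therefore choose a real $\lambda=O(R^4\xi^2)$ such that $g=g_0-\lambda/x$ satisfies $\int_Jg\sigma\,dx=0$. Then $\|g\|_{L^1}=O(R^3\xi^3)$.

Apply Proposition 9 to the first two terms of (6.1), and Lemma 10 to the last. This gives
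$$\|U\|^2=\tfrac c2\,d'^2+O\big(R\xi^5\|U\|\big)+o(1).$$
Put $t=\|U\|/d'$. Since $d'\asymp R^2\asymp N$,
$$t^2=\tfrac c2+O\big(N^{5\delta'-1/2}\,t\big)+o(1).$$
As $\delta'<1/10$, it follows that $t$ is bounded and that $t^2\to c/2$. Finally $d'/d\to1$. ∎

### Proof of Theorem 1

For $r\ge3$ we have $c<0$, so $c/2$ is not a limit of squared norms. By Theorem 2, only finitely many multiples $N$ of $k$ can lack an eigenvalue in $(0,N^{-\delta})$ at angular momentum $L_0+2$. This is the first assertion.

For the second, note that $H_N$ has an orthonormal basis of polynomial eigenvectors. Let $\phi$ be one of them. As $|w|\to\infty$ we have $\|a(w)^*\phi\|\to1$. Also $[H,a(w)^*]\phi\to0$, because each term of the commutator ends in an annihilation operator localized near $w$. Hence $\operatorname{spec}H_N\subseteq\operatorname{spec}H_{N+1}$. Now apply the first assertion, with a slightly larger $\delta$, to the largest multiple of $k$ not exceeding $N$. ∎

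## References

* [BF] W. Baratta, P. J. Forrester, *Jack polynomial fractional quantum Hall states and their generalizations*, Nucl. Phys. B 843 (2011), 362–381.
* [BGS] C. Berkesch Zamaere, S. Griffeth, S. V Sam, *Jack polynomials as fractional quantum Hall states and the Betti numbers of the $(k+1)$-equals ideal*, Comm. Math. Phys. 330 (2014); arXiv:1303.4126.
* [BH] B. A. Bernevig, F. D. M. Haldane, *Model fractional quantum Hall states and Jack polynomials*, Phys. Rev. Lett. 100 (2008), 246802.
* [DG] P. Desrosiers, J. Gatica, *Jack polynomials with prescribed symmetry and some of their clustering properties*, arXiv preprint, August 2013.
* [DJO] C. F. Dunkl, M. F. E. de Jeu, E. M. Opdam, *Singular polynomials for finite reflection groups*, Trans. Amer. Math. Soc. 346 (1994), 237–256.
* [DRR] J. Dubail, N. Read, E. H. Rezayi, *Edge-state inner products and real-space entanglement spectrum of trial quantum Hall states*, Phys. Rev. B 86 (2012), 245310.
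* [ERB] B. Estienne, N. Regnault, B. A. Bernevig, *Correlation lengths and topological entanglement entropies of unitary and nonunitary fractional quantum Hall wave functions*, Phys. Rev. Lett. 114 (2015), 186801.
* [ESa] B. Estienne, R. Santachiara, *Relating Jack wavefunctions to $WA_{k-1}$ theories*, arXiv:0906.1969.
* [ESt] P. Etingof, E. Stoica, *Unitary representations of rational Cherednik algebras*, Represent. Theory 13 (2009), 349–370.
* [FJMM] B. Feigin, M. Jimbo, T. Miwa, E. Mukhin, *A differential ideal of symmetric polynomials spanned by Jack polynomials at $\beta=-(r-1)/(k+1)$*, Int. Math. Res. Not. (2002); arXiv:math/0112127.
* [HK] M. B. Hastings, T. Koma, *Spectral gap and exponential decay of correlations*, Comm. Math. Phys. 265 (2006), 781–804.
* [JML] Th. Jolicoeur, T. Mizusaki, Ph. Lecheminant, *Gaplessness of the Gaffnian*, arXiv:1406.5891.
* [NS] B. Nachtergaele, R. Sims, *Lieb–Robinson bounds and the exponential clustering theorem*, Comm. Math. Phys. 265 (2006), 119–130.
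* [OAI] OpenAI, *A Fock-space inequality and the Laughlin spectral gap*, preprint (2026), github.com/openai/math.
* [R1] N. Read, *Non-Abelian adiabatic statistics and Hall viscosity in quantum Hall states and $p_x+ip_y$ paired superfluids*, Phys. Rev. B 79 (2009), 045308.
* [R2] N. Read, *Conformal invariance of chiral edge theories*, Phys. Rev. B 79 (2009), 245304; arXiv:0711.0543.
* [SK] M. G. Scheer, E. Khalaf, *A hierarchy of exact lower bounds on the Laughlin spectral gap*, arXiv:2610.18854.
* [SRCB] S. H. Simon, E. H. Rezayi, N. R. Cooper, I. Berdnikov, *Construction of a paired wave function for spinless electrons at filling fraction $\nu=2/5$*, Phys. Rev. B 75 (2007), 075317.
* [TW] A. Timmel, X.-G. Wen, *Fibonacci non-Abelian quantum Hall states with pair structure*, arXiv:2611.18521.
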